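\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{defi}[theo]{\bf Definition}
\newcommand{\s}{\vspace{0.2cm}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\emod}{\operatorname{mod}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Mir}{\operatorname{Mir}}
\newcommand{\Mbar}{\overline{\mathscr{M}}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\Bb}{\overline{B}}

\title[Bers Fiber Spaces, Torsion and Rigidity]{Bers Fiber Spaces,\\ Torsion and Biholomorphic Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bers proved that the fiber space $F(\Gamma)$ of a torsion free Fuchsian group of finite coarea is a Teichm\"uller space. For groups with torsion, the work of Earle and Kra and of Zhang left the corresponding question open in a number of cases.

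In this paper we answer it completely: apart from triangle groups, exactly four signatures give Teichm\"uller spaces. More generally, we classify all finite dimensional Bers fiber spaces up to biholomorphism and determine their automorphism groups, without assuming that fibers are preserved. The signature $(0;3,3,3,\infty)$ turns out to be sporadic: its extended mapping class group has index eight in the automorphism group.
\end{abstract}
\maketitle

\section{Introduction and Statement of the main Results}

Let $\Gamma$ be a Fuchsian group of finite coarea and let $F(\Gamma)$ be the Bers fiber space over its Teichm\"uller space. If $\Gamma$ is torsion free of type $(g,n)$, Bers' Isomorphism Theorem \cite{Bers} identifies $F(\Gamma)$ with the Teichm\"uller space $T_{g,n+1}$. The question of when $F(\Gamma)$ is a Teichm\"uller space for a group with torsion goes back to that paper. Earle and Kra \cite{EK1} showed that it almost never is, leaving 39 cases undecided, and Zhang \cite{Z2} removed 27 of them.

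In this paper we settle all cases by an argument which does not depend on those results (Theorem \ref{bers}). We also decide when two Bers fiber spaces are biholomorphic (Theorem \ref{class}) and find all their automorphisms (Theorem \ref{aut}). These are the analogues of the theorems of Patterson and Royden for Teichm\"uller spaces. Isomorphisms which are assumed to preserve the fibers were studied earlier by Zhang \cite{Z1}, and later by Y. Shen and his collaborators. We make no such assumption, and we shall see that it can fail for groups with torsion.

\subsection{Reduced groups and their mirrors.}

Let $\Gamma$ act on the unit disk $\Delta$ with signature $(g;\nu_1,\dots,\nu_n)$, where $2\le\nu_i\le\infty$. The pair $(g,n)$ is the {\it type} of $\Gamma$, and the points of $\Delta/\Gamma$ with $\nu_i<\infty$ are its {\it cone points}. If $w^\mu$ is the normalized quasiconformal map of the sphere which has Beltrami coefficient $\mu$ on $\Delta$ and is conformal outside, then
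$$F(\Gamma)=\{([\mu],z):[\mu]\in T(\Gamma),\ z\in w^\mu(\Delta)\}.$$
This manifold is biholomorphic to a contractible bounded domain of dimension $d=3g-2+n$, and up to biholomorphism it depends only on the signature. We write $\pi:F(\Gamma)\to T(\Gamma)$ for the projection. For a triangle group $F(\Gamma)$ is a disk, so except in Theorem \ref{bers} we assume $d\ge2$.

If $\Gamma\subset\Gamma'$ and the two Teichm\"uller spaces have the same dimension, then $F(\Gamma)=F(\Gamma')$. By Singerman's Theorem \cite{Sin}, the proper inclusions of this kind with $d\geq 2$ are
\begin{equation}\label{sing}
\begin{gathered}
(2;-)\subset(0;2^6),\qquad (1;t,t)\subset(0;2^4,t),\qquad (1;t)\subset(0;2^3,2t),\\
(0;t,t,u,u)\subset(0;2,2,t,u),\qquad (0;t^4)\subset(0;2^3,t).
\end{gathered}
\end{equation}
Here exponents denote repetition, the last index is four and the others are two. Every group with one of these signatures takes part in the corresponding inclusion.

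\begin{defi}\label{red}
A group is {\it reduced} if its signature does not appear in the left column below.
$$\begin{array}{lcll}
(0;2^6)&\rightsquigarrow&(2;-)&\\
(0;2^4,t)&\rightsquigarrow&(1;t,t)&\quad 3\le t\le\infty\\
(1;2,2)&\rightsquigarrow&(0;2^5)&\\
(0;2,2,t,u)&\rightsquigarrow&(0;t,t,u,u)&\quad 3\le t,u\le\infty\\
(0;2^3,t)&\rightsquigarrow&(0;t^4)&\quad 3\le t\le\infty\\
(1;t)&\rightsquigarrow&(0;2t,2t,2t,2t)&\quad 2\le t\le\infty
\end{array}$$
By (\ref{sing}), a group in the left column has the same fiber space as a reduced group with the signature on the right, which we call its {\it reduction}. A reduced group is its own reduction.
\end{defi}

The group $\Gamma$ acts on $F(\Gamma)$ preserving each fiber. The fixed locus of an elliptic element is the image of a holomorphic section of $\pi$. We call it a {\it mirror} of $\Gamma$, and we denote the union of all mirrors by $\Mir(\Gamma)$. Our basic result says that the complex structure of $F(\Gamma)$ determines this hypersurface, with a single exception.

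\begin{theo}\label{mirrors}
Let $\Gamma$ and $\Gamma'$ be reduced groups, not both of signature $(0;3,3,3,\infty)$. Every biholomorphism $F(\Gamma)\to F(\Gamma')$ maps $\Mir(\Gamma)$ onto $\Mir(\Gamma')$.
\end{theo}

\subsection{Isomorphisms of fiber spaces.}

Once the mirrors are removed, the classical theory of Teichm\"uller spaces applies and gives the following two theorems.

\begin{theo}\label{class}
The spaces $F(\Gamma)$ and $F(\Gamma')$ are biholomorphic if and only if the reductions of $\Gamma$ and $\Gamma'$ have the same signature.
\end{theo}

\begin{theo}\label{bers}
Let $\Gamma$ be a Fuchsian group of finite coarea with torsion. The following statements are equivalent:
\begin{enumerate}
\item[(a)] $F(\Gamma)$ is biholomorphic to a Teichm\"uller space.
\item[(b)] $\Gamma$ is a triangle group or has one of the signatures
$$(0;2,2,\infty,\infty),\qquad(0;2,2,2,\infty),\qquad(0;2,2,2,2,\infty),\qquad(0;2,2,2,2,2,2).$$
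\end{enumerate}
\end{theo}

These four signatures give $T_{0,5}$, $T_{0,5}$, $T_{1,3}$ and $T_{2,1}$ respectively.

\subsection{Automorphisms of fiber spaces.}

The {\it extended mapping class group} $\emod(\Gamma)$ consists of the boundary values of the quasiconformal homeomorphisms of $\Delta$ which normalize $\Gamma$. It contains $\Gamma$ as a normal subgroup, and it acts faithfully and properly discontinuously on $F(\Gamma)$ by fiber preserving biholomorphisms \cite{Bers}.

\begin{theo}\label{aut}
Let $\Gamma$ be a reduced group of type $(g,n)$. The index of $\emod(\Gamma)$ in $\Aut(F(\Gamma))$ is
\begin{enumerate}
\item[(a)] $n+1$, if $\Gamma$ is torsion free;
\item[(b)] $2$, if $\Gamma$ has exactly one cone point;
\item[(c)] $8$, if $\Gamma$ has signature $(0;3,3,3,\infty)$;
\item[(d)] $1$, in every other case.
\end{enumerate}
\end{theo}

Case (a) is the classical consequence of the theorems of Bers and Royden. In case (b) the extra automorphisms exchange the cone point with the point that moves along the fiber. In case (c) they come from the Hessian group and from the symmetries of a plane quartic.

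\s

Section \ref{s2} recalls the facts of Teichm\"uller and moduli theory that we need and compactifies suitable quotients of $F(\Gamma)$. Section \ref{s3} shows that biholomorphic fiber spaces share such a compactification. Theorem \ref{mirrors} is proved in Section \ref{s4}, where the mirrors are located by means of canonical tessellations of the boundary curves. Theorems \ref{class} and \ref{bers} are proved in Section \ref{s5}, and Theorem \ref{aut} in Section \ref{s6}.

\section{Teichm\"uller Spaces and Compactified Families}\label{s2}

We shall use the following form of the results of \cite{Roy}, \cite{Pat}, \cite{EK1} and \cite{EK2}.

\s

{\bf Theorem (Royden, Patterson, Earle--Kra).} Suppose that $2g+n\ge5$ and $2g'+n'\ge5$. If $T_{g,n}$ and $T_{g',n'}$ are biholomorphic then $(g,n)=(g',n')$. The mapping class group $\Mod_{g,n}$ acts faithfully on $T_{g,n}$ and is its full group of biholomorphisms.

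\s

We also recall that $T_{1,2}\cong T_{0,5}$ and $T_{2,0}\cong T_{0,6}$.

By a {\it canonical compactification} of a smooth quasiprojective variety $V$ we mean a normal projective variety $\Vb=V\sqcup\partial$ with two properties. First, the pair $(\Vb,\partial)$ is toroidal, that is, locally analytically isomorphic to a toric variety with its boundary. Second, $K_{\Vb}+\partial$ is ample. The {\it strata} of $\Vb$ are the connected manifolds which locally correspond to the torus orbits. They are determined by the pair $(\Vb,\partial)$.

\begin{lemm}\label{canon}
Let $\Vb$ be a canonical compactification of $V$.
\begin{enumerate}
\item[(a)] If $W\to V$ is a finite unbranched covering, the normalization $\overline W$ of $\Vb$ in $W$ is a canonical compactification. Each stratum of $\overline W$ is a finite unbranched covering of a stratum of $\Vb$.
\item[(b)] If $\Vb'$ is a canonical compactification of $V'$, every biholomorphism $V\to V'$ extends to an isomorphism $\Vb\to\Vb'$.
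\end{enumerate}
\end{lemm}

\begin{proof}
Locally, $\Vb$ is the product of a stratum and a toric germ, and the local fundamental group of $V$ is the lattice of this germ. Hence $\overline W$ is locally the product of the same stratum and the toric germ defined by a sublattice. The log canonical class of $\overline W$ is the pull-back of that of $\Vb$. This proves (a).

For (b) we follow Sakai \cite{Sak}. Take a smooth compactification of $V$ with normal crossing boundary $D$. The holomorphic $m$-canonical forms $\omega$ on $V$ with $\int|\omega|^{2/m}<\infty$ are the sections of $mK+(m-1)D$. Since $K+D$ is big, they define a birational map for large $m$. A biholomorphism preserves these spaces of forms, so it is birational, and therefore biregular. It then identifies the log canonical rings. As toroidal pairs are log canonical, $\Vb$ and $\Vb'$ are the Proj of these rings.
\end{proof}

Let $S$ be the surface of type $(g,n)$ obtained by deleting the cone points from $\Delta/\Gamma$. Choose a torsion free characteristic subgroup $\Gamma_0$ of finite index in $\Gamma$ such that the compactification $\overline X_0$ of $X_0=\Delta/\Gamma_0$ has genus at least two. Let $\GG_0$ be the finite index subgroup of $\emod(\Gamma)$ which acts trivially on the punctures of $X_0$ and of $S$, on $H_1(\overline X_0,\Z/3)$ and on $H_1(S,\Z/3)$. By Serre's lemma, $\GG_0\cap\Gamma=\Gamma_0$ and $\GG_0/\Gamma_0$ is torsion free. Thus $\GG_0$ is torsion free, and
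$$V_0:=F(\Gamma)/\GG_0\longrightarrow B:=T(\Gamma)/\GG_0$$
is an algebraic family of Riemann surfaces with a level three structure.

Let $\Bb$ be the normalization in $B$ of the Deligne--Mumford space $\Mbar_{g,n}$. A level three mapping class which preserves a multicurve and has finite order on its complement is a multitwist \cite{Iv}. Hence $\Bb$ is locally a toric covering of the Kuranishi space of a stable curve. Its log canonical class is the pull-back of the ample class $13\lambda-\delta+\psi=\kappa_1+\lambda$ (see \cite[Chapters XIII and XIV]{ACG}). So $\Bb$ is a canonical compactification of $B$. Each of its strata comes from a multicurve $c$ on $S$, and has universal cover $\prod T(Y)$, where $Y$ runs through the components of $S\setminus c$.

If we restore the cone points of such a component $Y$ and regard its remaining ends as cusps, we obtain an orbifold. It is hyperbolic unless its signature is $(0;2,2,\infty)$. In the hyperbolic case we denote by $\Gamma_Y$ a Fuchsian group which uniformizes it.

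\begin{prop}\label{strata}
Let $\GG$ have finite index in $\GG_0$. Then $V=F(\Gamma)/\GG$ has a canonical compactification $\Vb$, and $V\to B$ extends to $\Vb\to\Bb$. A stratum $Z$ of $\Vb$ lying over a stratum of $\Bb$ with multicurve $c$ is of one of two kinds:
\begin{enumerate}
\item[(a)] {\rm horizontal}, with universal cover $\prod T(Y)$;
\item[(b)] {\rm vertical of type} $Y$, with universal cover $F(\Gamma_Y)\times\prod_{Y'\ne Y}T(Y')$, where $Y$ is a hyperbolic component of $S\setminus c$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{canon}(a) we may assume $\GG=\GG_0$. The space of admissible covers is finite over $\Mbar_{g,n}$ \cite{ACV} and $\Bb$ is normal, so the classifying map of $V_0\to B$ extends to $\Bb$. The normalization of the Deligne--Mumford space in its level three covering carries a family of stable pointed curves \cite{Del}. Pulling it back we obtain a stable pointed family $\Vb\to\Bb$, whose marked sections $\sigma_i$ are the punctures of the fibers of $V_0$. The boundary $\partial$ consists of these sections and of the fibers over $\Bb\setminus B$.

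Near a node, $\Vb$ has an equation $xy=f$, where $f$ does not vanish on $B$ and is therefore a unit times a monomial. Near any other point it is the product of a disk and $\Bb$. Hence $(\Vb,\partial)$ is toroidal. The class $K_{\Vb}+\partial$ is the sum of $\omega_{\Vb/\Bb}(\sum\sigma_i)$, which is nef and relatively ample \cite[Chapter XIV]{ACG}, and the pull-back of the ample log canonical class of $\Bb$. So it is ample.

The fiber over a boundary point is obtained from the corresponding admissible cover by forgetting the points over the cone points and stabilizing. With nodes and punctures removed, a component lying over $Y$ is a smooth orbifold covering of $Y$. It is contracted precisely when $Y$ is not hyperbolic. The nodes and punctures of the fibers sweep out unbranched coverings of the strata of $\Bb$, and these are the strata in (a). The components of their complement sweep out the strata in (b).
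\end{proof}

The closure in $\Vb$ of the image of a mirror will also be called a mirror. It is an irreducible hypersurface which maps onto $\Bb$ and belongs to a well defined cone point $p$. The description of the fibers just given has three further consequences.
\begin{enumerate}
\item[(M1)] Near a point of a vertical stratum, $\Vb$ is the product of a disk and a toric covering of a germ of $\Bb$. At most one mirror passes through the point, and it can be taken to be the slice over the center of the disk.
\item[(M2)] The mirrors cut out the image of $\Mir(\Gamma_Y)\times\prod T(Y')$ on a vertical stratum of type $Y$.
\item[(M3)] If $p$ lies in a hyperbolic component $Y$ of $S\setminus c$, then each mirror belonging to $p$ meets a vertical stratum of type $Y$ with multicurve $c$, at points lying over $p$.
\end{enumerate}

\section{Discreteness and Common Compactifications}\label{s3}

For $d=2$ the next proposition is a case of Shabat's Theorem \cite{Sha}. The use of lattices in its proof follows the strategy of Farb and Weinberger \cite{FW}.

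\begin{prop}\label{discrete}
The group $G=\Aut(F(\Gamma))$ is discrete and contains $\emod(\Gamma)$ with finite index. In particular, $F(\Gamma)$ is not a bidisk.
\end{prop}

\begin{proof}
Write $F=F(\Gamma)$. We begin with an observation.

\s

{\bf Claim.} If $N\ne1$ is normal in a finite index subgroup $E$ of $\emod(\Gamma)$, then $N\cap\Gamma$ is a Fuchsian group of the first kind, and the centralizer of $N$ in $\emod(\Gamma)$ is trivial.

\s

A circle homeomorphism which commutes with a group of the first kind fixes all attracting fixed points, so it is the identity. If $N\cap\Gamma$ were trivial, $N$ would commute with $E\cap\Gamma$ and would be trivial. Thus $N\cap\Gamma$ is a non-trivial normal subgroup of $E\cap\Gamma$, hence of the first kind. The claim follows.

\s

(1) By H. Cartan's Theorem, $G$ is a Lie group acting properly on $F$. It preserves the Kobayashi--Eisenman measure $m$, which is positive on open sets because $F$ is bounded \cite[Chapter 7]{Ko}. Comparison with punctured polydisks along a normal crossing boundary shows that $V_0$ has finite measure.

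Let $\mathscr D\subset F$ and $\mathscr F\subset G$ be Borel fundamental sets for $\GG_0$. Let $dg$ be a left Haar measure, and let $\varphi\ge0$ be a non-zero continuous function with compact support on $F$. Both $\mathscr F\times F$ and $G\times\mathscr D$ are fundamental sets for the diagonal action, so
$$\operatorname{vol}(\mathscr F)\int_F\varphi\,dm=\int_{\mathscr D}\Big(\int_G\varphi(g^{-1}x)\,dg\Big)dm(x).$$
The inner integral is continuous, $G$-invariant and zero outside $G\cdot\operatorname{supp}\varphi$, so it is bounded. Thus $\GG_0$ is a lattice in $G$, and $\Lambda=\GG_0\cap G^\circ$ is a lattice in the identity component $G^\circ$. It remains to show that $G^\circ=1$.

\s

(2) Let $R$ be the product of the solvable radical of $G^\circ$ and the compact factors of a Levi subgroup. By a theorem of Auslander and Wang (see \cite{Geng}), $\Lambda\cap R$ is a lattice in $R$. It is amenable and normal in $\GG_0$, hence trivial by the Claim. So $R$ is compact. Regard $T(\Gamma)$ as a bounded domain and set
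$$h(x)=\int_R\|\pi(rx)\|^2\,dr.$$
This function is bounded and plurisubharmonic. It is $\Gamma_0$-invariant, since $\Gamma_0$ normalizes $R$ and preserves each fiber. A bounded subharmonic function on a Riemann surface of finite type is constant, so $h$ is constant on each fiber. Taking its Laplacian along the fiber we see that every $\pi\circ r$ is constant there.

Hence $R$ acts on $T(\Gamma)$. This action is trivial: either $\Aut(T(\Gamma))$ is discrete, or $T(\Gamma)$ is a disk, and a lattice normalizes no non-trivial compact subgroup of $\Aut(\Delta)$. The last fact also shows that $R$ acts trivially on each fiber. So $R=1$.

\s

(3) Now $G^\circ$ is semisimple without compact factors. Suppose that it is non-trivial, so that $\Lambda$ is infinite. By the Claim, the adjoint action embeds $\GG_0$ in the automorphism group of the Lie algebra of $G^\circ$. By Borel's Density Theorem, $\operatorname{Ad}\Lambda$ is a lattice there and has discrete normalizer \cite[Chapter V]{Rag}. Therefore $\Lambda$ has finite index in $\GG_0$, and the Claim shows that it is irreducible.

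The normal subgroup $\Lambda\cap\Gamma$ is infinite and of infinite index. By Margulis' Normal Subgroup Theorem \cite{Mar}, $G^\circ$ has real rank one. Then the centralizer in $\Lambda$ of an element of infinite order is virtually nilpotent. However, an essential simple closed curve on $S$ has a hyperbolic side $Y$, and a suitable lift of the Dehn twist about it commutes with a copy of $\Gamma_Y$ in $\Gamma$. A power of this lift lies in $\Lambda$, which is a contradiction.
\end{proof}

Suppose now that $F(\Gamma)$ and $F(\Gamma')$ are identified with one manifold $F$ by a biholomorphism, and put $G=\Aut(F)$. Objects attached to $\Gamma'$ will carry a prime. As Gonz\'alez-Diez and Reyes-Carocca do with Shabat's Theorem in \cite{GR}, we use the finiteness of the index to pass to a common covering. Choose a normal subgroup $\GG$ of finite index in $G$ contained in $\GG_0\cap\GG_0'$, and put $V=F/\GG$. By Lemma \ref{canon}(b), the two compactifications given by Proposition \ref{strata} are one variety $\Vb$, on which the finite group $G/\GG$ acts faithfully. This variety has two fibrations
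\begin{equation}\label{two}
\Bb\longleftarrow\Vb\longrightarrow\Bb'
\end{equation}
and two systems of mirrors. We give two criteria for the mirrors to agree.

\begin{lemm}\label{fiber}
If $\Gamma$ and $\Gamma'$ are reduced and $\pi$ and $\pi'$ have the same fibers, then $\Gamma=\Gamma'$ as subgroups of $G$.
\end{lemm}

\begin{proof}
Let $K$ be the subgroup of $G$ which preserves every fiber. Only finitely many mapping classes act trivially on a Teichm\"uller space, so $\Gamma$ and $\Gamma'$ have finite index in $K$ by Proposition \ref{discrete}.

The points of $T(\Gamma)$ at which $\Gamma$ extends to a Fuchsian group with a smaller Teichm\"uller space form a countable union of proper submanifolds. Hence on a very general fiber $K$ acts faithfully, as a Fuchsian group whose Teichm\"uller space has dimension $d-1$.

By (\ref{sing}), such a group has at most one reduced subgroup of finite index with the same Teichm\"uller dimension. Indeed, if $K$ is reduced, the only possible proper subgroups with that dimension are those of signature $(1;2,2)$, which are not reduced. If $K$ is not reduced, the subgroup has the signature given in Definition \ref{red}. Then the canonical generators of $K$ of order two act on its cosets without fixed points, and the other generators act trivially. This determines the subgroup.
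\end{proof}

\begin{lemm}\label{reflection}
Let $Z$ be a stratum which is vertical for both fibrations. Let $M$ and $M'$ be mirrors of $\Gamma$ and $\Gamma'$ through a point $z\in Z$. If $M\cap Z$ and $M'\cap Z$ agree near $z$, then $M=M'$.
\end{lemm}

\begin{proof}
Let $r,r'\in G/\GG$ be the classes of elliptic elements which fix $M$ and $M'$ pointwise. They are non-trivial since $\GG$ is torsion free. Let $K$ be the finite group which they generate.

As $r$ commutes with the map to $\Bb$, it preserves each branch of $\partial$ at $z$, by (M1). Let $f$ be a holomorphic germ at $z$ with no zeros outside $\partial$. Then $(f\circ r)/f$ is a unit. It equals $1$ on $M\setminus\partial$, and hence at $z$. The same holds for $r'$, and therefore for every element of $K$. So the $K$-average of $f$ is a unit times $f$. Applying this to the toric monomials we obtain $K$-invariant generators $f_1,\dots,f_m$ of the ideal of $Z$.

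The group $K$ fixes pointwise the germ of the smooth hypersurface $M\cap Z$ of $Z$. Hence $Z$ has coordinates $w_1,\dots,w_k$ at $z$ such that $K$ multiplies $w_1$ by a character and fixes the others. By averaging, we extend them to $\Vb$ with the same transformation rules.

The functions $w_i$ and $f_j$ generate the maximal ideal at $z$. So the character is non-trivial on $r$ and on $r'$, and the germs of $M$ and $M'$ lie in $\{w_1=0\}$. By the Implicit Function Theorem this last germ is the product of a smooth germ and a toric germ, so it is irreducible. Thus the irreducible hypersurfaces $M$ and $M'$ share a germ, and they are equal.
\end{proof}

\section{Proof of Theorem \ref{mirrors}}\label{s4}

We work on the variety $\Vb$ of (\ref{two}). Since $\Mir(\Gamma)$ and $\Mir(\Gamma')$ are $\GG$-invariant, it is enough to show that the two systems of mirrors agree in $\Vb$.

\s

(1) ({\bf Boundary curves in dimension two})

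Let $d=2$. Then $\Gamma$ has signature $(0;\nu_1,\dots,\nu_4)$ with at most one $\nu_i$ equal to $2$. Put $u_i=1/\nu_i$. No component is contracted in the proof of Proposition \ref{strata}, so there is a finite map $q:\Vb\to\Mbar_{0,5}$.

The fibration $\Mbar_{0,5}\to\Mbar_{0,4}$ has four sections $S_i$ and three singular fibers $P_{ij}\cup P_{kl}$. Here $\{i,j,k,l\}=\{1,2,3,4\}$, and $P_{ij}$ meets $S_i$ and $S_j$. These ten curves have self-intersection $-1$. The boundary $\partial$ is the preimage of the curves $P_{ij}$ and of those $S_i$ with $\nu_i=\infty$. We regard $S_i$ and $P_{ij}$ as orbifolds of signatures $(0;\infty,\infty,\infty)$ and $(0;\nu_i,\nu_j,\infty)$. The absolute values of their Euler characteristics are
$$a(S_i)=1,\qquad a(P_{ij})=1-u_i-u_j.$$

Let $D$ be a component of $\partial$ and $D^\circ$ its open stratum. Let $C=q(D)$, let $\delta$ be the degree of $D\to C$, and let $e$ be the ramification index of $q$ along $D$. The map $D^\circ\to C$ is an orbifold covering, and distinct components over $C$ are disjoint. Using rational intersection numbers and the projection formula, we get
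$$\chi(D^\circ)=-a(C)\delta,\qquad D^2=-\delta/e.$$
A cusp $z$ of $D^\circ$ lies on exactly one other component $D_1$, with image $C_1$ and ramification index $e_1$. The local degree of $D\to C$ at $z$ is $\delta_z=e_1(D\cdot D_1)_z$. Consequently
\begin{equation}\label{length}
\ell(D,z):=\frac{\chi(D_1^\circ)}{D_1^2}\,(D\cdot D_1)_z=a(C_1)\,\delta_z.
\end{equation}

At each cusp $z$ of the hyperbolic surface $D^\circ$ we place the horocycle of length $\ell(D,z)$. By their definition these horocycles depend only on the pair $(\Vb,\partial)$. By (\ref{length}) they are the lifts of the horocycles of length $a(C_1)$ at the cusps $C\cap C_1$ of $C$.

We recall the construction of Epstein and Penner \cite{EP}, \cite{Pen}. The lifts of a system of horocycles, one for each cusp, correspond to vectors on the light cone of $\mathbb R^{2,1}$. The faces of their convex hull define a tessellation by ideal polygons, invariant under all isometries which preserve the system. The {\it corner} of a polygon at a vertex is the length of the horocyclic arc between the two sides there. Given an ideal triangulation, assign to each edge the sum of the four adjacent corners minus the two opposite ones. The triangulation refines the tessellation if and only if all these numbers are non-negative, and then the edges of the tessellation are those with a positive number.

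Thus every $D^\circ$ carries a tessellation which depends only on $(\Vb,\partial)$.

\s

{\bf Claim 1.} Write $b=1-u_k-u_l\in(0,1]$. The cells of $D^\circ$ are as follows.
\begin{enumerate}
\item[(A)] If $C=S_i$: triangles with corners $\frac{1-u_j}2,\frac{1-u_k}2,\frac{1-u_l}2$.
\item[(B)] If $C=P_{ij}$ and $\nu_i=\nu_j=\infty$: triangles with corners $\frac12,\frac12,\frac b2$.
\item[(C)] If $C=P_{ij}$, $\nu_i=\infty$ and $\nu_j=\nu<\infty$: regular $2\nu$-gons when $b=1$; regular $\nu$-gons and triangles with corners $h,h,b$ when $b<1$. For $\nu=2$ we have $h=\frac12$.
\item[(D)] If $C=P_{ij}$ and $\nu_i,\nu_j<\infty$: regular $\nu_i$-gons and $\nu_j$-gons.
\end{enumerate}
The regular polygons in (C) and (D) have equal corners and are centered at the points over the cone points. A $2$-gon is to be read as an edge.

\s

In (A) and (B) the orbifold $C$ is the double of an ideal triangle. The three corners satisfy the strict triangle inequalities, since at most one $u_j$ exceeds $1/3$. So the criterion applies.

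In (C) the arc joining the two cusps lifts to a tiling by regular ideal $2\nu$-gons, with corners alternately $1$ and $b$. If $b=1$ the $2\nu$ corresponding vectors are coplanar. If $b<1$ those with corner $b$ are longer, and the convex hull splits the polygon into a $\nu$-gon and $\nu$ triangles. In both cases the number attached to a side of the $2\nu$-gon is $2(h+b-h)>0$.

In (D) the orbifold has only one simple geodesic arc from its cusp to itself, namely the one separating the cone points; it collapses onto a cone point of order two if there is one. This arc must be the image of all edges. The claim is proved.

\s

(2) ({\bf The theorem in dimension two})

By Lemma \ref{fiber} we may assume that $\pi$ and $\pi'$ have different fibers. Then some boundary curve $D$ is horizontal for $\Gamma$ and vertical for $\Gamma'$. For otherwise a boundary fiber of $\Vb\to\Bb'$ would have intersection number zero with the fibers of $\Vb\to\Bb$. The same would hold for every fiber of $\Vb\to\Bb'$, and the two fibrations would agree.

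Seen from $\Gamma$, the curve $D$ is of kind (A), so its cells are triangles which all have the same three corners. Seen from $\Gamma'$, there are two possibilities.

The first is that $D$ is of kind (B), or of kind (C) with $\nu=2$ and $b<1$. Then two corners equal $1/2$, so $\Gamma$ has at most one cone point.

The second is that $D$ is of kind (C) with $\nu=3$ and $b<1$, or of kind (D) with orders $(2,3)$ or $(3,3)$. Then the three corners are equal, so $\Gamma$ has signature $(0;t,t,t,\infty)$ with $t\le\infty$.

Therefore one of the following statements holds:
\begin{enumerate}
\item[(i)] $\Gamma$ has at most one cone point.
\item[(ii)] $\Gamma$ has signature $(0;t,t,t,\infty)$ with $t<\infty$, and $\Gamma'$ has at least two cone points, one of them of order three.
\end{enumerate}
The same alternative holds with the groups exchanged. If (ii) holds for one group it must hold for the other, and then both have signature $(0;3,3,3,\infty)$, which is excluded. So each group has at most one cone point.

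Claim 1 now shows, for either group, that the cells with more than three sides lie on vertical curves, and that their centers are exactly the points where the mirrors meet $\partial$. Every mirror meets $\partial$, by (M3). So Lemma \ref{reflection} shows that the two groups have the same mirrors.

In particular, the fiber space of a reduced group of type $(0,4)$ with torsion is not biholomorphic to $T_{0,5}$, which is the fiber space of signature $(0;\infty^4)$.

\s

(3) ({\bf Higher dimensions})

Let $d\ge3$. Suppose first that one of the groups, say $\Gamma$, has signature $(0;2^5)$ or $(0;3^5)$. Then $V\to B$ has compact fibers, and $\Gamma'$ has type $(0,5)$ or $(1,2)$. The moduli spaces of these two types are affine, so $B'$ contains no compact curve. Hence $\pi$ and $\pi'$ have the same fibers, and Lemma \ref{fiber} applies. We exclude these two signatures from now on.

\s

{\bf Claim 2.} Every mirror $M$ of $\Gamma$ meets a two-dimensional vertical stratum $Z$ with the following property. The universal cover of $Z$ is $F(\Lambda)$ for a reduced group $\Lambda$ not of signature $(0;3,3,3,\infty)$, and near one of its points $M\cap Z$ is the image of a mirror of $\Lambda$.

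\s

Let $M$ belong to the cone point $p$, of order $\nu$. We choose a multicurve whose complement consists of pairs of pants and of a component $Y$ of type $(0,4)$ containing $p$. We require that $Y$ not have signature $(0;3,3,3,\infty)$ and that, if $\nu=2$, it have no other cone point of order two.

If $g\ge2$, or $g=1$ and $n\ge3$, or $g=0$ and $n\ge7$, we can take $Y$ of signature $(0;\nu,\infty,\infty,\infty)$. In types $(1,2)$ and $(0,6)$ we can take the signature $(0;\nu,\nu_j,\infty,\infty)$, where $\nu_j$ is the order of any other marked point. A suitable choice exists since $(1;2,2)$ and $(0;2^6)$ are not reduced. In type $(0,5)$ we can take $(0;\nu,\nu_j,\nu_k,\infty)$ for any two other marked points. A suitable choice exists since at most three orders equal $2$ and not all five equal $3$.

The reduction $\Lambda$ of $\Gamma_Y$ is $\Gamma_Y$ itself, unless $Y$ has signature $(0;2,2,\nu,\infty)$ with $\nu\ge3$. In that case $\Lambda$ is the subgroup of signature $(0;\nu,\nu,\infty,\infty)$. In both cases $\Lambda$ contains the elliptic elements belonging to $p$. The claim now follows from (M2) and (M3).

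\s

By Proposition \ref{discrete} and part (2), $F(\Lambda)$ is neither the bidisk nor $T_{0,5}$. Let us look at $Z$ from the side of $\Gamma'$, using Proposition \ref{strata}. A two-dimensional horizontal stratum is covered by the bidisk or by $T_{0,5}\cong T_{1,2}$. So is a two-dimensional vertical stratum whose type is a pair of pants or a one-holed torus. Hence $Z$ is vertical for $\Gamma'$, and its component $Y'$ has type $(0,4)$. The reduction $\Lambda'$ of $\Gamma'_{Y'}$ is then a subgroup of $\Gamma'_{Y'}$.

The identity of $Z$ lifts to a biholomorphism $F(\Lambda)\to F(\Lambda')$. By part (2) it carries mirrors of $\Lambda$ to mirrors of $\Lambda'$, which are mirrors of $\Gamma'_{Y'}$. By (M1) and (M2), $M\cap Z$ agrees near one of its points with $M'\cap Z$ for some mirror $M'$ of $\Gamma'$. Lemma \ref{reflection} gives $M=M'$. Exchanging the two groups completes the proof.

\section{Proof of Theorems \ref{class} and \ref{bers}}\label{s5}

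(1) The ``if'' part of Theorem \ref{class} follows from Definition \ref{red}. For the converse we may assume that $\Gamma$ and $\Gamma'$ are reduced and not both of signature $(0;3,3,3,\infty)$.

The quotient $(F(\Gamma)\setminus\Mir(\Gamma))/\Gamma$ is the universal family of $n$-punctured surfaces over $T_{g,n}$. By Bers' Isomorphism Theorem its universal cover is $T_{g,n+1}$, and its covering group is the subgroup $\pi_1(S,x)$ of $\Mod_{g,n+1}$ which pushes the additional puncture $x$. Hence
\begin{equation}\label{kernel}
F(\Gamma)\setminus\Mir(\Gamma)=T_{g,n+1}/N,\qquad N=\ker\big(\pi_1(S,x)\to\Gamma\big).
\end{equation}

We attach to $N$ a weighted graph whose vertices are the $n+1$ punctures. Consider the Dehn twist about the boundary of a disk containing exactly two punctures. If some positive power of it lies in $N$, we join the two punctures by an edge, weighted with the least such exponent.

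If the punctures are $x$ and the $i$-th puncture of $S$, the twist is the push of $x$ around that puncture, whose image in $\Gamma$ has order $\nu_i$. If neither puncture is $x$, the twist has infinite order in $\Mod_{g,n}$, so no power of it lies in $N$. The graph is therefore the star which joins $x$ to the cone points, weighted by their orders, together with isolated vertices.

By Theorem \ref{mirrors} and (\ref{kernel}), a biholomorphism $F(\Gamma)\to F(\Gamma')$ gives a biholomorphism $T_{g,n+1}\to T_{g',n'+1}$ which conjugates $N$ onto $N'$. Reduced groups satisfy $2g+n+1\ge5$. So $(g,n)=(g',n')$ and the biholomorphism is induced by a mapping class. This mapping class identifies the two weighted graphs, and hence the signatures agree. This proves Theorem \ref{class}.

\s

(2) We turn to Theorem \ref{bers}. The case of triangle groups is clear. By Definition \ref{red}, the four signatures in (b) are exactly those with torsion whose reduction is torsion free. So (b) implies (a), by Bers' Isomorphism Theorem.

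Conversely, let $\Gamma$ be reduced with $F(\Gamma)\cong T_{g',n'}$. We must show that $\Gamma$ is torsion free. If $n'\ge1$ or $(g',n')=(2,0)$, then $T_{g',n'}$ is the fiber space of a torsion free group. The reduction of that group is also torsion free, and Theorem \ref{class} gives the result.

There remains the case $n'=0$, $g'\ge3$, in which $d\ge6$. By Proposition \ref{discrete} we can choose $\GG\subset\GG_0$ so that $V=F(\Gamma)/\GG$ is also a finite unbranched covering of the level three moduli space of genus $g'$. By Lemma \ref{canon} and the description of $\Bb$ in Section \ref{s2}, every two-dimensional stratum of $\Vb$ is then covered by the bidisk or by $T_{0,5}$. If $\Gamma$ had torsion, Claim 2 of Section \ref{s4} would give a stratum covered by neither. This proves Theorem \ref{bers}.

\section{Proof of Theorem \ref{aut}}\label{s6}

Put $F=F(\Gamma)$ and $G=\Aut(F)$. We first note that if $A\subset F$ is a closed analytic hypersurface, then every automorphism of $F\setminus A$ extends to $F$. Indeed, $F$ is a closed submanifold of the Teichm\"uller space $F(\Gamma_0)$, which is complete for the Carath\'eodory distance \cite{Earle}. So $F$ is complete too. Bounded holomorphic functions extend across $A$, so $F$ is the Carath\'eodory completion of $F\setminus A$. An automorphism of $F\setminus A$ therefore extends continuously, and hence holomorphically.

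\s

(1) ({\bf Cases (a), (b) and (d)})

By Theorem \ref{mirrors}, the remark just made and (\ref{kernel}), the group $G$ is the quotient by $N$ of the normalizer of $N$ in $\Mod_{g,n+1}$. The group $N$ is generated by the powers of Dehn twists used to define the weighted graph. So its normalizer consists of the mapping classes which permute the punctures by an automorphism of that graph. Those which also fix $x$ are represented by homeomorphisms of the orbifold $\Delta/\Gamma$ fixing $x$, and under Bers' isomorphism they give exactly $\emod(\Gamma)$.

The index is therefore the size of the orbit of $x$ under the automorphisms of the graph. It is $n+1$ if there is no edge, $2$ if there is one edge, and $1$ otherwise.

\s

(2) ({\bf Case (c), lower bound})

Let $\Gamma$ have signature $(0;3,3,3,\infty)$, and let $P$ be the subgroup of index six in $\emod(\Gamma)$ which fixes each cone point. Placing the puncture at $\infty$, the moving point at $0$ and the cone points at $p_1,p_2,p_3$, we get
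$$F/P=\{[p_1:p_2:p_3]\in\mathbb P^2: p_i\ne p_j\ \text{for}\ i\neq j\}.$$
The map $F\to F/P$ is branched with index three along the disjoint curves $p_i=0$. Put
$$C_9=(X^3-Y^3)(Y^3-Z^3)(Z^3-X^3),\qquad W=\{C_9=1\}\subset\C^3.$$
The surface $W$ is smooth and connected. The map $W\to F/P$ given by $[X^3:Y^3:Z^3]$ is finite of degree $81$ and is branched in the same way. Hence $F$ is the universal cover of $W$, and $\pi_1(W)$ has index $6\cdot81=486$ in $\emod(\Gamma)$.

Let $s_1,s_2,s_3$ be the elementary symmetric functions of $X^3,Y^3,Z^3$. The Hessian reflection group $G_{25}$ has order $648$. Its reflections have order three, and their planes make up the set $s_3(s_1^3-27s_3)=0$. Its ring of invariants is freely generated by
$$C_6=s_1^2-12s_2,\qquad C_9,\qquad C_{12}=s_1(s_1^3+216s_3)$$
(see \cite{Mas} and \cite{ST}). Expanding both sides one checks Maschke's identity
$$(432C_9^2-C_6^3+3C_6C_{12})^2-4C_{12}^3=-6912\,s_3(s_1^3-27s_3)^3.$$
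Thus $W/G_{25}=\C^2$. Let $k^3=432$ and take the coordinates $\alpha=C_6$ and $\beta=(C_6^2-C_{12})/k$. The branch curve $Q$ then has the equation
$$1728(\alpha^3+\beta^3)-3k^2\alpha^2\beta^2-2592k\,\alpha\beta+432^2=0.$$
It is invariant under the group of order six generated by $(\alpha,\beta)\mapsto(\beta,\alpha)$ and $(\alpha,\beta)\mapsto(\zeta\alpha,\zeta^2\beta)$, where $\zeta=e^{2\pi i/3}$.

The map $F\to W\to\C^2$ is a regular covering branched with index three along $Q$. Since $F$ is simply connected, over $\C^2\setminus Q$ it is the covering defined by the normal subgroup generated by the cubes of the meridians. Hence the six symmetries lift to the complement in $F$ of the preimage of $Q$, and they extend to $F$. It follows that
$$[G:\pi_1(W)]\ge6\cdot648=8\cdot486.$$

\s

(3) ({\bf Case (c), upper bound})

We use the notation of part (1) of Section \ref{s4}, with $\nu_4=\infty$. The group $G/\GG$ permutes the pairs $(D,z)$ formed by a boundary curve and one of its cusps, and it preserves the tessellations. Let $K$ be the stabilizer of $(D,z)$. Let $w$ and $w_1$ be the numbers of corners at $z$ in the tessellations of $D$ and of the other curve $D_1$ through $z$.

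The germ of $\Vb$ at $z$ is $\C^2/A$, where $A$ is a cyclic diagonal group acting freely outside the origin, and the two axes cover $D$ and $D_1$ with degree $|A|$. The lifts of $K$ form a group of order $|A||K|$, which the derivative embeds in the diagonal matrices. Since $K$ rotates the corners at $z$, the two eigenvalues have orders dividing $|A|w$ and $|A|w_1$. Hence $|K|\le|A|ww_1$.

As $(D\cdot D_1)_z=1/|A|$, the local degrees of $D\to C$ and $D_1\to C_1$ at $z$ are $e_1/|A|$ and $e/|A|$, while the local degree of $q$ is $n_z=ee_1/|A|$. By Claim 1, the numbers of corners on $C$ and $C_1$ are $2$ and $3$ at each of the three points $S_4\cap P_{i4}$. They are $1$ and $2$ at each of the three points $P_{i4}\cap P_{jk}$. So $|K|\le6n_z$ over points of the first kind, and $|K|\le2n_z$ over points of the second kind.

The order of a finite group is the sum of the orders of the stabilizers over any one orbit. Each point $z$ belongs to two pairs, and $\deg q=[P:\GG]$. Therefore
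$$[G:\GG]\le2\,(3\cdot6+3\cdot2)\,[P:\GG]=8\,[\emod(\Gamma):\GG].$$
Together with part (2), this shows that the index is eight, and the proof is complete.

\end{document}
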